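\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\MSOI}{\textup{MSO}$+\forall^{\I}$}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Negl}{\mathsf{Neg}}
\newcommand{\Same}{\mathsf{Same}}
\newcommand{\Never}{\mathsf{Never}}
\newcommand{\Cheap}{\mathsf{Cheap}}

\title{Monadic Second-Order Logic with a Path Quantifier for\\
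Measure, Capacity or Dimension is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monadic second-order logic on the infinite binary tree is known to become
undecidable when it can speak of almost all paths drawn by a fair coin. We prove
that the same happens for every probability measure on paths that is not purely
atomic. More generally, let ``almost all'' refer to a semifinite Borel measure,
or to the paths that survive an independent random pruning of the tree. Then
either the quantifier just ranges over a fixed set of paths, or the logic is
undecidable, already with two blocks of set quantifiers. A second reduction gives
undecidability for Hausdorff dimension and for packing dimension, at every
threshold in $[0,1)$.
\end{abstract}

\section{Introduction}

By Rabin's theorem, the monadic second-order (MSO) theory of the infinite binary
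tree is decidable~\cite{Rabin}. Michalewski and Mio~\cite{MM,MSM} asked whether
this survives the addition of a quantifier ``for almost all paths'', where paths
are drawn by a fair coin. It does if set quantification is restricted to thin
sets~\cite{Boj,BGK}. The full logic is undecidable, as was shown independently by
Berthon et al.~\cite{Ber19} and by Boja\'nczyk, Kelmendi and
Skrzypczak~\cite{BKS}. The automata-theoretic result behind~\cite{Ber19} was
later sharpened from parity to co-B\"uchi conditions~\cite{Ber20}. In contrast,
the quantifiers ``for all but countably many paths''~\cite{BKR} and ``for
comeagre many paths''~\cite{MSM} preserve decidability.

These undecidability results concern a single measure. The proof in~\cite{Ber19}
identifies left and right moves with the fair coin tosses of a probabilistic
automaton. The proof in~\cite{BKS} uses the fact that the length of a finite path
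controls its probability. Neither feature is present for a general measure, so
one may ask whether some other way of choosing random paths gives a decidable
logic.

We show that this happens only in degenerate cases (Theorem~\ref{thm:main}).
Consider any semifinite Borel measure on paths, or any random subtree in which
the nodes independently decide which children to keep. Then either ``almost all
paths'' means ``all paths in $D$'' for a fixed set $D$, or the logic is
undecidable. No invariance, computability or bound on the probabilities is
assumed, and a single reduction, with prefix $\exists^*\forall$, works in all
cases. This covers all probability measures that are not purely atomic, Hausdorff
measures, percolation, and the predicate ``this subtree is transient''. The main
new step is an isolation lemma (Lemma~\ref{lem:isolation}). By a different method
we prove undecidability when the exceptional sets are those of Hausdorff
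dimension, or of packing dimension, at most $\alpha$, for every $\alpha\in[0,1)$
(Theorem~\ref{thm:dim}).

\section{Preliminaries}

\emph{Nodes} are elements of $\{0,1\}^*$, and the \emph{depth} of a node is its
length. A \emph{level} is the set of all nodes of one depth. \emph{Branches} are
elements of $\{0,1\}^\omega$. We write $\pi|n$ for the prefix of length $n$ of a
branch $\pi$, and identify $\pi$ with its set of prefixes, that is, with a path.
The set of branches through $u$ is $\cone(u)$, and $\mu(u)$ abbreviates
$\mu(\cone(u))$ for a measure $\mu$. For a set $E$ of nodes, $\Inf(E)$ is the set
of branches that meet $E$ infinitely often. A \emph{subtree} is a non-empty
prefix-closed set of nodes without leaves.

\subsection{Path quantifiers}

A \emph{$\sigma$-ideal} is a non-empty family $\I$ of Borel sets of branches that
is closed under Borel subsets and countable unions. It is \emph{proper} if
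$\{0,1\}^\omega\notin\I$. A set is \emph{small} if it is contained in a member of
$\I$. The logic \MSOI{} extends MSO on the binary tree with formulas
$\forall^{\I}\pi.\,\varphi$, which say that the branches falsifying $\varphi$
form a small set. Its \emph{theory} is the set of its sentences that are true in
the tree.

We call $\I$ \emph{pointwise} if there is a set $D$ of branches such that $\I$
consists of the Borel sets disjoint from $D$. On Borel properties,
$\forall^{\I}\pi$ then just means $\forall\pi\in D$.

\paragraph{Measures.}
A Borel measure on branches is \emph{semifinite} if every set of positive measure
has a Borel subset of finite positive measure. Its \emph{null ideal} consists of
the Borel sets of measure zero.

\paragraph{Random prunings.}
In a \emph{random pruning}, each node keeps a random subset of its two children.
These choices are independent, and each node has its own, arbitrary, law. Let $R$
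be the random closed set of branches all of whose non-root nodes are kept. The
\emph{capacity} of a Borel set $B$ is
\[
 c(B)=\PP(R\cap B\neq\varnothing).
\]
The event is analytic, hence measurable. The function $c$ is countably
subadditive, and by compactness it is continuous along decreasing sequences of
closed sets. The \emph{null ideal} of the pruning is $\{B\mid c(B)=0\}$. Every
probability measure $\mu$ is such a capacity: let $u$ keep exactly one child,
namely $ui$ with probability $\mu(ui)/\mu(u)$ (either child if $\mu(u)=0$). In
\emph{percolation}, the two children are kept independently of each other.

\subsection{Probabilistic word automata}

A \emph{simple probabilistic automaton} is a tuple
$\A=(Q,\Sigma,\delta_0,\delta_1,q_\iota,Q_f)$, where $Q$ and $\Sigma$ are finite,
$\delta_0,\delta_1\colon Q\times\Sigma\to Q$, $Q_f\subseteq Q$ and
$q_\iota\in Q\setminus Q_f$. It starts in $q_\iota$. For each letter of a finite
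word it draws a fair bit $z$ and applies $\delta_z$. It accepts if it ends in
$Q_f$. Its \emph{value} is the supremum of the acceptance probabilities of all
words.

\begin{proposition}[\cite{GO}; see also \cite{Ber20}]\label{prop:value}
It is undecidable whether a simple probabilistic automaton has value $1$.
\end{proposition}

\subsection{Dimensions}

Two branches whose longest common prefix has length $n$ are at distance $2^{-n}$.
We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension, and
logarithms are in base $2$. For either dimension and $\alpha\in[0,1)$, the Borel
sets of dimension at most $\alpha$ form a proper $\sigma$-ideal. The \emph{upper
box dimension} of a set is $\limsup_n\frac1n\log N_n$, where $N_n$ is the number
of nodes of depth $n$ on its branches. We use three standard
facts~\cite{BP,How}.
\begin{itemize}
\item[(D1)] (Frostman) A Borel set $B$ with $\dim_HB>\beta>0$ carries a
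probability measure $\nu$ with $\nu(u)=O(2^{-\beta|u|})$.
\item[(D2)] (Billingsley) If $\nu$ is a probability measure, $\nu(B)=1$ and
$\liminf_n-\frac1n\log\nu(\pi|n)\geq\beta$ for $\nu$-almost all $\pi$, then
$\dim_HB\geq\beta$.
\item[(D3)] Packing dimension is at most upper box dimension. If all non-empty
relatively open subsets of a non-empty closed set $F$ have upper box dimension at
least $\beta$, then $\dim_PF\geq\beta$.
\end{itemize}

\section{\MSOI{} is undecidable for measures and prunings}

Throughout this section, $\I$ is the null ideal of a semifinite measure or of a
random pruning. We reduce from the value~$1$ problem. Two ideas are borrowed.
Concatenating words of higher and higher acceptance probability comes
from~\cite{BGB}, and letting a universal quantifier switch the outcomes of the
coin comes from~\cite{Ber19}. Our tasks are to build the coin from $\I$, and to
control a random set $R$ that may contain many branches at once.

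\subsection{Removing atoms}

\begin{lemma}\label{lem:carrier}
Every Borel set $B\notin\I$ carries a probability measure that vanishes on all
members of $\I$.
\end{lemma}

\begin{proof}
For a semifinite measure, restrict it to a subset of $B$ of finite positive
measure and normalise. For a pruning, the Jankov--von Neumann
theorem~\cite[Theorem~18.1]{Kec} gives a measurable choice of a branch in
$R\cap B$ whenever this set is non-empty. Take the law of the chosen branch,
conditioned on $R\cap B\neq\varnothing$.
\end{proof}

\begin{lemma}\label{lem:atomless}
If $\I$ is not pointwise, there are a random pruning with capacity $c$ and a
closed set $K$ such that $c(K)>0$, $c(\{\pi\})=0$ for all $\pi\in K$, and a Borel
set $B\subseteq K$ is in $\I$ iff $c(B)=0$.
\end{lemma}

\begin{proof}
Let $D=\{\pi\mid\{\pi\}\notin\I\}$. All members of $\I$ are disjoint from $D$.
Since $\I$ is not pointwise, some Borel set $B\notin\I$ is disjoint from $D$ too.
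For a semifinite measure, inner regularity of finite measures gives a closed
$K\subseteq B$ of finite positive measure. We use the pruning defined by the
normalised restriction to $K$. For a pruning, we keep the same pruning and take a
closed $K\subseteq B$ that is positive for the measure of
Lemma~\ref{lem:carrier}.
\end{proof}

\subsection{Isolating a branch}

Fix $c$ and $K$ as in Lemma~\ref{lem:atomless}. For a closed $F\subseteq K$,
define a measure by
\[
 \mu_F(B)=\PP(R\cap F\neq\varnothing\text{ and the rightmost branch of }
 R\cap F\text{ is in }B).
\]
Its total mass is $c(F)$. It has no atoms, since $\mu_F(B)\leq c(B\cap K)$.

\begin{lemma}\label{lem:ivt}
If $F\subseteq K$ is closed and $0\leq a\leq c(F)$, then $F$ has a closed subset
of capacity $a$.
\end{lemma}

\begin{proof}
Let $x(\pi)\in[0,1]$ be the real with binary expansion $\pi$. The closed set
$\{\pi\in F\mid x(\pi)\geq r\}$ has capacity $\mu_F\{\pi\mid x(\pi)\geq r\}$.
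As $\mu_F$ has no atoms, this goes continuously from $c(F)$ to $0$ when $r$ goes
from $0$ to $1$.
\end{proof}

A set of tiny $\mu_F$-measure may have large capacity. The next lemma removes
this discrepancy at a given depth, at little cost. It is in the spirit of the
isolation lemma of Valiant and Vazirani~\cite{VV}. Reading the surviving nodes
from left to right is a device of Benjamini, Pemantle and Peres~\cite{BPP}.

\begin{lemma}\label{lem:isolation}
For every closed $F\subseteq K$, depth $\ell$ and $m\geq1$, there is a closed
$F'\subseteq F$ with $c(F)\leq(1+\frac1m)\,c(F')$ and
\[
 c(F'\cap\cone(u))\leq m\,\mu_F(u)\qquad\text{for all $u$ of depth $\ell$.}
\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be the nodes of depth $\ell$ with $c(F\cap\cone(u_i))>0$,
from left to right. Let $A_i$ be the event that $R$ meets $F\cap\cone(u_i)$, and
put
\[
 h_i=\mu_F(u_i)/\PP(A_i),\qquad p_i=\min(1,mh_i).
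\]
By Lemma~\ref{lem:ivt}, choose a closed $F_i\subseteq F\cap\cone(u_i)$ with
$c(F_i)=p_i\PP(A_i)$. The set $F'=\bigcup_iF_i$ satisfies the displayed
inequality of the lemma.

Let $B_i\subseteq A_i$ be the event that $R$ meets $F_i$. Let $L_i$ be the event
that no $B_j$ with $j<i$ occurs, and $N_i$ the event that no $A_j$ with $j>i$
occurs. Condition on the event $G_i\supseteq A_i$ that all non-root prefixes of
$u_i$ are kept. This constrains the choice of each proper prefix separately, so
the choices of all nodes remain independent. Given $G_i$:
\begin{itemize}
\item $L_i$ depends only on the prefixes at which the path to $u_i$ turns right,
and on the subtrees rooted at their left children;
\item $N_i$ depends only on the prefixes at which it turns left, and on the
subtrees rooted at their right children;
\item $A_i$ and $B_i$ depend only on the subtree rooted at $u_i$.
\end{itemize}
Hence $L_i$, $N_i$ and the pair $(A_i,B_i)$ are conditionally independent. Since
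$\mu_F(u_i)=\PP(A_i\cap N_i)$, we get $\PP(N_i\mid G_i)=h_i$.

We split the event ``some $A_j$ occurs but no $B_j$ does'' according to the last
$A_i$ that occurs. Using $(1-p_i)h_i\leq p_i/m$, we obtain
\begin{align*}
 c(F)-c(F')&=\sum_i\PP\bigl(L_i\cap(A_i\setminus B_i)\cap N_i\bigr)
 =\sum_i\PP(L_i\cap A_i)\,(1-p_i)\,h_i\\
 &\leq\frac1m\sum_i\PP(L_i\cap A_i)\,p_i
 =\frac1m\sum_i\PP(L_i\cap B_i)=\frac{c(F')}{m}.\qedhere
\end{align*}
\end{proof}

\subsection{From automata to sentences}

Let $\A$ be a simple probabilistic automaton. A \emph{labelling} declares some
nodes \emph{active}. It gives each active node $u$ a letter $a(u)\in\Sigma$ and a
colour $b(u)\in\{0,1\}$, and it declares some active nodes to be
\emph{boundaries}. We code labellings by tuples $\vec X$ of sets, in such a way
that every tuple codes one.

A \emph{round} on a branch is a sequence $u_0,\dots,u_n$ of consecutive active
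nodes, with $n\geq1$, of which exactly $u_0$ and $u_n$ are boundaries. Given a set
$Y$ of nodes, put $q_0=q_\iota$ and
\[
 z_i=b(u_{i+1})\oplus\mathbf 1_Y(u_i),\qquad
 q_{i+1}=\delta_{z_i}(q_i,a(u_i))\qquad(0\leq i<n).
\]
The round \emph{fails under $Y$} if $q_n\notin Q_f$. Let $\varphi_\A$ be the
sentence
\begin{align*}
 \exists\vec X\,\forall Y.\ \bigl(\,
 &\neg\forall^{\I}\pi.\,\text{``$\pi$ has finitely many boundaries''}\\
 {}\wedge{}\ &\forall^{\I}\pi.\,
 \text{``finitely many rounds of $\pi$ fail under $Y$''}\,\bigr).
\end{align*}
The quoted conditions are $\omega$-regular properties of the labels along $\pi$,
and MSO formulas for them can be computed from $\A$. The sentence does not try to
check that the colours behave like a fair coin.

\begin{lemma}\label{lem:sound}
If $\A$ has value less than $1$, then $\varphi_\A$ is false.
\end{lemma}

\begin{proof}
Let the value be $1-\varepsilon$. Take a labelling for which the set $B$ of
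branches with infinitely many boundaries is not small. Let $\mu$ be the measure
on $B$ given by Lemma~\ref{lem:carrier}. Choose $Y$ at random, including each
node independently with probability $\frac12$. On any fixed $\pi\in B$, the bits
$z_i$ of all rounds are then independent and fair. So the rounds fail
independently, each with probability at least $\varepsilon$, and almost surely
infinitely many fail. By Fubini's theorem, there is a $Y$ under which
$\mu$-almost every branch has infinitely many failing rounds. This set of
branches is not small.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\I$ is not pointwise and $\A$ has value $1$, then $\varphi_\A$ is true.
\end{lemma}

\begin{proof}
Take $c$ and $K$ from Lemma~\ref{lem:atomless}. We construct closed sets
$K=F_0\supseteq F_1\supseteq\cdots$, depths $0=\ell_0<\ell_1<\cdots$, and a
labelling whose boundaries are the nodes of depths $\ell_k$. The colour of the
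root is irrelevant.

Suppose that $F_k$ and $\ell_k$ are given. Choose a non-empty word
$a_0\cdots a_{n-1}$ accepted with probability at least $1-4^{-k}$, and
$\gamma>\frac12$ with $\gamma^n\leq2\cdot2^{-n}$. We choose depths
$\ell_k=d_0<\dots<d_n=\ell_{k+1}$ and colours for the nodes of depths
$d_1,\dots,d_n$, with the following property. For every $u$ of depth $d_i$ with
$i<n$, and for each colour, the descendants of $u$ of depth $d_{i+1}$ with that
colour have total $\mu_{F_k}$-mass at most $\gamma\,\mu_{F_k}(u)$. This is
possible because $\mu_{F_k}$ has no atoms. Indeed, the largest mass of a cone of
depth $d$ tends to $0$, and greedy colouring balances the two colours below $u$
up to that mass.

Make the nodes of these depths active, and give letter $a_i$ to those of depth
$d_i$ for $i<n$. Obtain $F_{k+1}$ by applying Lemma~\ref{lem:isolation} to $F_k$
with depth $\ell_{k+1}$ and $m=2^k$.

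Given $Y$, let $U_k$ be the union of the cones of depth $\ell_{k+1}$ on which
round $k$ fails. For each $z\in\{0,1\}^n$, the branches on which this round
produces the bits $z$ have $\mu_{F_k}$-measure at most $\gamma^n$. This is because
$u_i$ and $z_i$ determine the colour of $u_{i+1}$. At most $4^{-k}2^n$ strings $z$
lead to failure. Thus $\mu_{F_k}(U_k)\leq2\cdot4^{-k}$, and by subadditivity
\begin{equation}\label{eq:fail}
 c(F_{k+1}\cap U_k)\leq2^k\mu_{F_k}(U_k)\leq2\cdot2^{-k}.
\end{equation}

The set $F=\bigcap_kF_k$ satisfies $c(F)\geq c(K)\prod_k(1+2^{-k})^{-1}>0$.
Deactivate all nodes that lie on no branch of $F$. The branches with infinitely
many boundaries are now exactly those of $F$, which is not small. For every $Y$,
the branches with infinitely many failing rounds form the set
$F\cap\limsup_kU_k$. By~\eqref{eq:fail} it has capacity $0$, so it is small.
\end{proof}

Proposition~\ref{prop:value} and Lemmas~\ref{lem:sound} and~\ref{lem:complete}
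give the main result.

\begin{theorem}\label{thm:main}
Let $\I$ be the null ideal of a semifinite Borel measure or of a random pruning.
Then either $\I$ is pointwise, or the theory of \MSOI{} is undecidable. In the
second case, undecidability holds already for sentences
\[
 \exists\vec X\,\forall Y.\,
 (\neg\forall^{\I}\pi.\,\psi_1\wedge\forall^{\I}\pi.\,\psi_2),
\]
where $\psi_1,\psi_2$ are $\omega$-regular conditions on the labels along $\pi$.
\end{theorem}

One block of set quantifiers would not suffice, since the corresponding fragment
is decidable for the fair coin~\cite{Boj,BGK}. Nor can semifiniteness be dropped.
The measure that is $0$ on countable sets and $\infty$ on all others has a null
ideal that is not pointwise, and its theory is decidable~\cite{BKR}.

For probability measures and prunings, the pointwise case is just MSO with a set
parameter. Indeed, $D=\bigcup_n\{\pi\mid c(\{\pi\})\geq1/n\}$ is a countable
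union of closed sets, so it is the complement of $\Inf(P)$ for some set $P$ of
nodes.

\begin{corollary}
MSO on the binary tree becomes undecidable after adding any one of the following:
\begin{enumerate}
\item the path quantifier of a probability measure that is not purely atomic;
\item the path quantifier of $\beta$-dimensional Hausdorff measure, for
$0<\beta\leq1$;
\item the path quantifier of percolation with parameter $p$, for $\frac12<p<1$;
\item the predicate ``$X$ is a subtree on which simple random walk is
transient''.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, the complement of the set of atoms is not small, but all its
singletons are. So the ideal is not pointwise. In the next two cases the same is
true of the whole space, and Hausdorff measure is semifinite~\cite{How}.

For the last case, use the percolation that keeps a node of depth $n$ with
probability $n/(n+1)$. Single branches have capacity $0$. By Lyons'
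theorem~\cite{Lyo}, the set of branches of a subtree has positive capacity iff
the subtree is transient. The full tree is transient, so the ideal is not
pointwise. By Lemma~\ref{lem:carrier} and inner regularity, a Borel set fails to
be small iff it contains all branches of some transient subtree. So $\varphi_\A$
can be rewritten using the predicate.
\end{proof}

In particular, suppose that the probability of moving left from $u$ depends only
on the state of a deterministic finite automaton after reading $u$. Then the
theory is decidable \emph{if and only if} the measure is purely atomic. Indeed,
the atoms are the branches whose moves all have positive probability and
eventually have probability $1$. This set is $\omega$-regular, so Rabin's theorem
applies in the purely atomic case.

The automata-theoretic result of~\cite{Ber19} extends as well. Say that a parity
tree automaton \emph{universally $\mu$-accepts} a tree if, in each of its runs on
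that tree, $\mu$-almost all branches satisfy the parity condition.

\begin{corollary}
For every atomless probability measure $\mu$, it is undecidable whether a parity
tree automaton universally $\mu$-accepts some tree.
\end{corollary}

\begin{proof}
Let the automaton read a labelling, choose $Y$ in its transitions, and simulate
the rounds. Its parity condition says that there are infinitely many rounds, of
which finitely many fail. If $\A$ has value less than $1$, no tree is accepted, by
Lemma~\ref{lem:sound}. If $\A$ has value $1$, use the construction of
Lemma~\ref{lem:complete} with $c=\mu$ and all $F_k=\{0,1\}^\omega$. No isolation
is needed, because $\mu_{F_k}=c$.
\end{proof}

\section{\MSOI{} is undecidable for dimensions}

For dimensions we use a different reduction. We first show that undecidability
follows from the ability to say that certain numbers tend to infinity along
almost all branches. We then express this for each dimension. The comparison of
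sequences by the sets on which they are bounded, and the enumeration of all
tuples, come from the proof for MSO+U by Boja\'nczyk, Parys and
Toru\'nczyk~\cite{BPT}. Placing such sequences along branches, and the use of
record values in Lemma~\ref{lem:sim}, come from~\cite{BKS}. Unlike these proofs,
ours uses recursive inseparability, so its formulas only need to have their
intended meaning on layouts of our choice.

\subsection{Layouts}

A \emph{layout} consists of disjoint sets $S,C$ of nodes, a set $L\subseteq C$,
and a set $M\supseteq S\cup C$ of \emph{marks}. The \emph{block} of $s\in S$ is
the path to $s$ from its last proper prefix in $S$, or from the root if there is
none. A \emph{cell} runs from a node of $C$ to the next node of $S\cup C$, and we
name it by its first node. The cells of a block are grouped into \emph{rows}, each
ending with a cell in $L$.

A \emph{selection} is a set $X\subseteq C$ with at most one node in each block.
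Its domain $\dom X$ is the set of $s\in S$ whose block contains such a node, which
we denote by $X(s)$.

\begin{definition}
A layout is \emph{standard}, of width $W\geq2$ and height $H\geq1$, if:
\begin{itemize}
\item $S,C,L,M$ are unions of levels, and $S$ is infinite;
\item every block has $H$ rows of $W$ cells;
\item for $k\geq2$, the first cell of the $k$-th block starts at a depth at least
$k$ times the depth at which the previous block ends.
\end{itemize}
It comes with an enumeration of all strictly increasing $W$-tuples of positive
integers. If $s$ ends a $k$-th block, $(t_1(s),\dots,t_W(s))$ denotes the $k$-th
tuple. The $j$-th cell of each row of that block is in \emph{column} $j$ and has
\emph{size} $t_j(s)$.
\end{definition}

Write $|X|(s)$ for the size of $X(s)$. When $X$ is understood and
$E\subseteq\dom X$, put $E_{\leq b}=\{s\in E\mid|X|(s)\leq b\}$ and
$E_{>b}=E\setminus E_{\leq b}$.

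\begin{definition}
A formula $\Div(X,E)$, with the layout as parameters, \emph{detects divergence}
modulo a proper $\sigma$-ideal $\K$ if the following holds. For all $W,H$ there
is a standard layout of width $W$ and height $H$ in which, for all selections $X$
and all $E\subseteq\dom X$,
\[
 \Div(X,E)\quad\Longleftrightarrow\quad
 \Inf(E_{\leq b})\in\K\text{ for every }b.
\]
\end{definition}

The ideal $\K$ need not be the one that defines the quantifier.

\subsection{From divergence to counter machines}

Fix such a formula and one of the corresponding standard layouts. In this
subsection ``almost all'' refers to $\K$. For $f,g\colon E\to\mathbb N$, we write
$f\sim g$ \emph{on} $E$ if, for almost all $\pi$, the functions $f$ and $g$ are
bounded on the same subsets of $E\cap\pi$. Let $\Sim(X,Y,E)$ say that $X,Y$ are
selections, that $E\subseteq\dom X\cap\dom Y$, and that
$\Div(X,E')\leftrightarrow\Div(Y,E')$ for all $E'\subseteq E$.

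\begin{lemma}\label{lem:sim}
For selections $X,Y$ and $E\subseteq\dom X\cap\dom Y$, the formula $\Sim(X,Y,E)$
holds iff $|X|\sim|Y|$ on $E$.
\end{lemma}

\begin{proof}
The formula $\Div(X,E')$ says that, for almost all $\pi$, the function $|X|$ is
bounded on no infinite subset of $E'\cap\pi$. This gives the implication from
right to left.

Suppose that $|X|\not\sim|Y|$ on $E$. By symmetry and closure of $\K$ under
countable unions, we may assume that for some $b$, the set of $\pi$ such that
$|Y|$ is unbounded on $E_{\leq b}\cap\pi$ is not in $\K$. Here $E_{\leq b}$ refers
to $X$. Let $E'$ consist of those $s\in E_{\leq b}$ at which $|Y|$ exceeds its
value at every proper prefix in $E_{\leq b}$. Then $|Y|$ is strictly increasing
on $E'$ along each branch, so $\Div(Y,E')$ holds. But $\Inf(E')\notin\K$, so
$\Div(X,E')$ fails.
\end{proof}

For $1\leq j<W$, call $E\subseteq S$ \emph{$j$-flat} if $t_j\sim t_{j+1}$ on $E$.
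Equivalently, for almost all $\pi$ and every $b$, only finitely many distinct
pairs $(t_j(s),t_{j+1}(s))$ with $s\in E\cap\pi$ have first coordinate at most
$b$. Let $\J$ be the family of sets $E_1\cup\dots\cup E_{W-1}$ in which each $E_j$
is $j$-flat. It is closed under subsets and finite unions.

\begin{lemma}\label{lem:proper}
We have $S\notin\J$. Moreover, if $\Sim(X,Y,E)$ holds and $X(s),Y(s)$ are in
different columns for all $s\in E$, then $E\in\J$.
\end{lemma}

\begin{proof}
Suppose that $S=\bigcup_jE_j$, where each $E_j$ is $j$-flat. Since $\K$ is proper,
there are a branch $\pi$ and a function $g$ such that $t_{j+1}(s)\leq g(t_j(s))$
for all $j$ and all $s\in E_j\cap\pi$. But some increasing tuple satisfies
$t_{j+1}>g(t_j)$ for every $j$, and this tuple occurs on $\pi$, a contradiction.

For the second claim, split $E$ according to the columns of $X(s)$ and $Y(s)$. On
a piece with columns $i<j$ we have $t_i\sim t_j$ and $t_i<t_{i+1}\leq t_j$. So
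this piece is $i$-flat.
\end{proof}

We need a definition of $\J$ that does not depend on $W$. A selection cannot
simply choose column $j$ in the blocks of $E_j$, because many blocks share the
same cell. Nevertheless two pieces are enough. Call $E$ \emph{certified} if there
are $X,Y$ such that $\Sim(X,Y,E)$ holds and, for all $s\in E$, the cells
$X(s),Y(s)$ are distinct and in the same row. Let $\Negl(E)$ say that $E$ is a
union of two certified sets.

\begin{lemma}\label{lem:neg}
$\Negl(E)$ holds iff $E\in\J$.
\end{lemma}

\begin{proof}
Certified sets are in $\J$ by Lemma~\ref{lem:proper}. Conversely, let
$E=\bigcup_jE_j$, where each $E_j$ is $j$-flat. Say that $j$ is \emph{repeated} at
$s\in S$ if some proper prefix of $s$ in $E_j$ has the same pair $(t_j,t_{j+1})$
as $s$. This is determined at the start of the block of $s$. So there is a
selection $X$ that picks, in the first row, the cell of the least repeated index,
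whenever one exists. Let $Y$ pick the next cell.

Along a branch $\pi$, every pair $(|X|(s),|Y|(s))$ equals
$(t_j(s'),t_{j+1}(s'))$ for some $j$ and some $s'\in E_j\cap\pi$. Hence
$|X|\sim|Y|$ on $\dom X$, and $E\cap\dom X$ is certified.

Let $E'=E\setminus\dom X$. Along a branch, the nodes of $E'\cap E_j$ have pairwise
distinct pairs $(t_j,t_{j+1})$. So for almost all branches and every $b$, only
finitely many of these nodes have $t_j\leq b$. Since $t_j\leq t_{W-1}<t_W$, both
$t_{W-1}$ and $t_W$ are bounded only on the finite subsets of $E'\cap\pi$, for
almost all $\pi$. Thus the last two cells of the first row certify $E'$.
\end{proof}

Finally, let $\Same(X,Y)$ be the formula
\[
 \exists E.\ \Negl(E)\wedge\Sim\bigl(X,Y,(\dom X\cap\dom Y)\setminus E\bigr).
\]
By the last three lemmas, for selections $X,Y$,
\begin{equation}\label{eq:same}
 \Same(X,Y)\iff
 \{s\in\dom X\cap\dom Y\mid X(s),Y(s)\text{ are in different columns}\}\in\J.
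\end{equation}

\begin{proposition}\label{prop:div}
If some formula of \MSOI{} detects divergence modulo a proper $\sigma$-ideal,
then the theory of \MSOI{} is undecidable.
\end{proposition}

\begin{proof}
Consider deterministic two-counter machines that start in a non-halting state
with zero counters, and have two halting states, one accepting and one rejecting.
No algorithm separates the machines that accept from those that reject. It
therefore suffices to compute, from a machine, a sentence that is true in the
first case and false in the second.

The \emph{value} of a cell is the number of later cells in its row. For a
selection $X$, let $X^+$ be the set of nodes of $C$ whose last proper prefix in
$S\cup C$ belongs to $X\setminus L$. This selection moves each selected cell to
the next one in its row, and drops those of value $0$. The sentence says that
there are a layout and labels on its cells satisfying the following conditions.
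\begin{enumerate}
\item[(A1)] Every block has a cell, and its last cell is in $L$. Each row carries
an input state and an output state. For each counter, it has exactly one cell
labelled as input and one labelled as output. The states and the values of these
cells describe one step of the machine. In each block, the first row starts in
the initial configuration, the last row ends in the accepting state, and the
output state of any other row is the input state of the next row.
\item[(A2)] The sets satisfying $\Negl$ are closed under subsets and finite
unions. They include $\varnothing$ but not $S$.
\item[(A3)] If $\Same(X,Y)$, then $\Same(X^+,Y^+)$, and $\Negl$ holds for the set
of $s\in\dom X\cap\dom Y$ such that exactly one of $X(s),Y(s)$ is in $L$.
\item[(A4)] For each counter, $\Same(X,Y)$ holds whenever $X,Y$ are selections
such that, for all $s\in\dom X\cap\dom Y$, the cell $X(s)$ is an output cell of
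this counter and $Y(s)$ is its input cell in the next row.
\end{enumerate}
Condition (A1) is expressible in MSO, since one step changes a counter by at most
one.

Suppose that the machine accepts in $H$ steps. Take $W\geq2$ larger than all its
counter values, and write the computation in every block of the corresponding
standard layout. Then (A1) holds. Condition (A2) follows from
Lemmas~\ref{lem:proper} and~\ref{lem:neg}, and (A3) and (A4) follow
from~\eqref{eq:same}.

Suppose that the machine rejects in $H$ steps, and that some layout, standard or
not, satisfies the conditions. Fix a counter and $1\leq i<H$. Let $X$ select its
output cell in row $i$, and $Y$ its input cell in row $i+1$, wherever these rows
exist. By (A4), $\Same(X,Y)$ holds. Applying (A3) repeatedly shows, for each $v$,
that $\Negl$ holds for the set of $s$ at which the values of $X(s)$ and $Y(s)$
differ and the smaller one is $v$. By (A2), some $s\in S$ avoids all these sets,
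for both counters, all $i<H$ and all $v\leq H$. By induction on $i\leq H$, row $i$
of the block of $s$, if it exists, describes the $i$-th step of the true
computation. So this block cannot end in the accepting state, contrary to (A1).
\end{proof}

\subsection{Hausdorff dimension}

Let $\I=\{B\mid\dim_HB\leq\alpha\}$, where $0\leq\alpha<1$. The marks cut each
cell into \emph{steps}. An \emph{interval} is a cell or a step. If it runs from
depth $d$ to depth $d'$, its \emph{ratio} is $d'/d$.

If $\alpha>0$, fix $\rho>1/\alpha$ and put $\theta_t=\rho^{1/t}$. If $\alpha=0$,
put $\theta_t=2$. We use standard layouts in which a cell of size $t$ has $t$
steps, each going from some depth $d$ to depth $\lceil\theta_td\rceil$. The first
cell of a block starts at a depth exceeding all sizes in that block. So a cell of
size $t$ has ratio at least $\theta_t^{\,t}$, and its steps have ratio at most
$\theta_t+1/t$.

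Let $U$ be the set of first nodes of a family of cells, or of a family of steps,
with at most one in each block. A \emph{guess} $z$ for $U$ assigns to each
$u\in U$ a descendant $z(u)$ at the depth where its interval ends. For
$E\subseteq S$, let $E[z]$ be the set of $s\in E$ whose block contains both $u$
and $z(u)$ for some $u\in U$. A guess is determined by its range, so MSO can
quantify over guesses.

\begin{lemma}\label{lem:guess}
Suppose that the block of every $s\in E$ contains an interval of $U$.
\begin{enumerate}
\item If these intervals have ratio at least $r$, then $\dim_H\Inf(E[z])\leq1/r$
for every guess $z$.
\item If they have ratio at most $r$, and $\dim_H\Inf(E)>\beta>0$, then some guess
$z$ satisfies $\dim_H\Inf(E[z])\geq\beta^2/(\beta+r-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may discard the intervals that occur in no block of $E$.

For the first claim, at most $2^{n/r+1}$ nodes $z(u)$ have depth $n$. Hence
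$\sum_u2^{-\beta|z(u)|}<\infty$ for all $\beta>1/r$. Every branch of $\Inf(E[z])$
lies in infinitely many of the sets $\cone(z(u))$, which gives the bound.

For the second claim, let $\nu$ be a measure on $\Inf(E)$ given by (D1). For a
branch $\pi$, put $e(n)=-\log\nu(\pi|n)$, so that $e(n)\geq\beta n-O(1)$. For fixed
$d<d'$, the inequality
\begin{equation}\label{eq:typical}
 e(d')-e(d)\leq d'-d+3\log d'
\end{equation}
fails with $\nu$-probability at most $(d')^{-3}$, because a node of depth $d$ has
$2^{d'-d}$ descendants of depth $d'$. These bounds are summable over all pairs.
Let $T$ be the set of $\pi\in\Inf(E)$ for which $e$ is finite
and~\eqref{eq:typical} holds for all but finitely many pairs. Then $\nu(T)=1$.

For a guess $z$, let $\nu_z$ be the law of a branch that follows the transition
probabilities of $\nu$, except that from $u\in U$ it goes straight to $z(u)$.
Choose the nodes $z(u)$ independently at random, with $z(u)=v$ having probability
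$\nu(v)/\nu(u)$. At nodes of measure zero, all choices are arbitrary. The average
of $\nu_z$ is then $\nu$, so we can fix $z$ with $\nu_z(T)=1$. For this $z$,
$\nu_z$-almost every branch lies in $T$ and follows every guess that it meets. In
particular it lies in $\Inf(E[z])$.

Fix such a branch. The function $e_z(n)=-\log\nu_z(\pi|n)$ is obtained from $e$ by
deleting its increments over the intervals of $U$ on $\pi$. For large $n$, let the
last such interval starting at a depth $d\leq n$ end at depth $d'$. All earlier
ones lie in earlier blocks, and so end by depth $o(n)$. By~\eqref{eq:typical},
their total increment is $o(n)$, and the increment over $[d,d']$ is at most
$(r-1)d+o(n)$. Therefore
\[
 e_z(n)\geq e_z(d)\geq\beta d-o(n)
 \qquad\text{and}\qquad
 e_z(n)\geq\beta n-(r-1)d-o(n).
\]
Adding these with weights $r-1$ and $\beta$ gives
$(\beta+r-1)\,e_z(n)\geq\beta^2n-o(n)$. The claim follows from (D2).
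\end{proof}

We can now say that each step of a cell can be guessed, while the whole cell
cannot. Define two formulas.
\begin{itemize}
\item $\Never(X,E)$: for every guess $z$ for the cells of $X$, the set
$\Inf(E[z])$ is small.
\item $\Cheap(X,E)$: let $E'\subseteq E$ be such that $\Inf(E')$ is not small. Let
$U$ be any family of steps, at most one per block, such that the block of each
$s\in E'$ contains a step of $U$ inside $X(s)$. Then $\Inf(E'[z])$ is not small
for some guess $z$ for $U$.
\end{itemize}

\begin{lemma}\label{lem:hausdorff}
The formula $\Never\wedge\Cheap$ detects divergence modulo $\I$.
\end{lemma}

\begin{proof}
Suppose that every $\Inf(E_{\leq b})$ is small. If $\alpha>0$, all cells have
ratio at least $\rho$, so $\Never(X,E)$ holds by Lemma~\ref{lem:guess}(1). If
$\alpha=0$, the same lemma applied to $E_{>b}$ gives
$\dim_H\Inf(E[z])\leq2^{-b}$ for all $b$. So $\Never(X,E)$ holds again.

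To check $\Cheap(X,E)$, let $\dim_H\Inf(E')>\beta>\alpha$. Then
$\dim_H\Inf(E'_{>b})>\beta$ for every $b$. The selected steps in the blocks of
$E'_{>b}$ have ratio at most $r_b=\theta_b+1/b$. For large $b$ we have
$\beta^2/(\beta+r_b-1)>\alpha$: this is immediate if $\alpha=0$, and otherwise
$r_b\to1$. Lemma~\ref{lem:guess}(2) now supplies the guess.

Conversely, suppose that some $\Inf(E_{\leq b})$ is not small and that
$\Cheap(X,E)$ holds. There is a $t\leq b$ such that $\Inf(E^0)$ is not small, where
$E^0=\{s\in E\mid|X|(s)=t\}$. For $i=1,\dots,t$, apply $\Cheap$ to $E^{i-1}$ and to
the $i$-th steps of the cells of $X$ of size $t$. This gives a guess $z_i$ such
that $\Inf(E^i)$ is not small, where $E^i=E^{i-1}[z_i]$. The composition
$z_t\circ\dots\circ z_1$ is a guess for these cells. Extend it to a guess $z$ for
$X$. Then $E^t\subseteq E[z]$, so $\Never(X,E)$ fails.
\end{proof}

\subsection{Packing dimension}

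Now let $\I=\{B\mid\dim_PB\leq\alpha\}$, where $0\leq\alpha<1$. We use standard
layouts in which a cell of size $t$ runs between depths $d<d'$ with
\begin{equation}\label{eq:packing}
 \alpha+\frac{1-\alpha}{3t}\ \leq\ 1-\frac d{d'}\ \leq\ \alpha+\frac{1-\alpha}{2t}.
\end{equation}
For each $t$, such a $d'$ exists whenever $d$ is large. So it suffices to start
the first cell of each block deep enough. Marks play no role here.

A set $E$ of nodes is \emph{dense below} $u$ if every descendant of $u$ has a
descendant in $E$. It is \emph{somewhere dense} if this holds for some $u$. This
property is expressible in MSO, and by Baire's theorem it holds iff $\Inf(E)$ is
not meagre. An \emph{$(X,E)$-tree} is a subtree that splits only inside selected
cells: if a node has both children in the subtree, then its longest prefix in
$S\cup C$ is $X(s)$ for some $s\in E$. Let $\Div(X,E)$ say:
\begin{quote}
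every somewhere dense $E'\subseteq E$ has a somewhere dense subset $E''$ such
that the set of branches of every $(X,E'')$-tree is small.
\end{quote}

\begin{lemma}\label{lem:packing}
This formula detects divergence modulo the meagre sets.
\end{lemma}

\begin{proof}
Suppose that $E'=E_{\leq b}$ is somewhere dense, and let $E''\subseteq E'$ be
dense below $u$. We build an $(X,E'')$-tree, starting from the path to $u$. From
each current leaf, descend without splitting to some $X(s)$ with $s\in E''$. Add
all descendants of this node down to the end of its cell, and repeat. Put
$\beta=\alpha+(1-\alpha)/(3b)$. By~\eqref{eq:packing}, every non-empty relatively
open set of branches of this tree passes through at least $2^{\beta d'}$ nodes of
depth $d'$, for infinitely many $d'$. By (D3), the set of branches has packing
dimension at least $\beta>\alpha$. So $\Div(X,E)$ fails.

Suppose that no $E_{\leq b}$ is somewhere dense, and let $E'\subseteq E$ be dense
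below $u$. Enumerate the descendants of $u$ as $u_1,u_2,\dots$. Since $E_{\leq i}$
is not dense below $u_i$, we can choose $s_i\in E'$ below $u_i$ with
$|X|(s_i)>i$. The set $E''=\{s_1,s_2,\dots\}$ is dense below $u$.

Fix $b$ and an $(X,E'')$-tree, and count the splitting nodes on a path from the
root to depth $n$. They lie in at most one cell per block. All these cells but the
last contribute $o(n)$, uniformly over paths, because the layout is standard. If
the last one is among $X(s_1),\dots,X(s_b)$, it contributes $O(1)$. Otherwise it
has size greater than $b$. If it runs from depth $d$ to depth $d'$, it then
contributes at most
\[
 \min(n,d')-d\leq\Bigl(1-\frac d{d'}\Bigr)n
 \leq\Bigl(\alpha+\frac{1-\alpha}{2b}\Bigr)n.
\]
A subtree with at most $m$ splitting nodes on each such path has at most $2^m$
nodes of depth $n$. As $b$ was arbitrary, the set of branches has upper box
dimension at most $\alpha$, and is small by (D3). So $\Div(X,E)$ holds.
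\end{proof}

Proposition~\ref{prop:div} and Lemmas~\ref{lem:hausdorff} and~\ref{lem:packing}
give the second main result.

\begin{theorem}\label{thm:dim}
Let $0\leq\alpha<1$, and let $\I$ be the $\sigma$-ideal of Borel sets of Hausdorff
dimension at most $\alpha$, or that of Borel sets of packing dimension at most
$\alpha$. Then the theory of \MSOI{} is undecidable.
\end{theorem}

This is the whole range, since for $\alpha\geq1$ every set is small. We do not
know whether Theorem~\ref{thm:main} has an analogue for arbitrary random closed
sets of branches. The independence of the choices in a pruning is used only in
Lemma~\ref{lem:isolation}.

\end{document}
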